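\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\kk}{\mathbf k}
\newcommand{\M}{\mathrm M}
\newcommand{\Db}{\mathsf D^{\mathrm b}}
\newcommand{\Ku}{\mathcal{K}u}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
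\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator{\Ind}{Ind}

\title{Linear Subspaces and Minimal Moduli Spaces\\ on Kuznetsov Components of Cubic Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stable objects of the Gepner stability condition on the Kuznetsov component of a smooth cubic $n$-fold $Y$. In every dimension, each linear subspace of $Y$ defines a stable object, and for $k\geq n/2-1$ the Fano scheme of $k$-planes is a union of connected components of a Bridgeland moduli space. For $5\leq n\leq 8$, the whole moduli space of minimal mass is the Fano scheme of $\lfloor n/2\rfloor$-planes. This proves a conjecture of Peize Liu for every smooth cubic fivefold, and shows that the minimal Donaldson--Thomas invariant of a general cubic sevenfold is $321489$. We also classify the stable objects of the next mass on cubic fivefolds and sixfolds, and prove Liu's conjecture on the Clifford categories of quadric fibrations of cubics.
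\end{abstract}

\tableofcontents

\section{Introduction}

The Kuznetsov component of a smooth cubic hypersurface $Y\subset\PP^{n+1}$, $n\geq3$, is defined by
\[
\Db(Y)=\langle \Ku(Y),\OO_Y,\dots,\OO_Y(n-2)\rangle .
\]
Stability conditions on $\Ku(Y)$ were constructed in \cite{BMMS} for $n=3$, in \cite{BLMS} for $n=4$, and by Liu \cite{Liu} for $n=5$. Wu \cite{Wu} and Aravena--Liu--Tevelev \cite{ALT} have now constructed a stability condition of Gepner type for every $n$. The next problem is to identify its stable objects. For $n=3,4$ the smallest moduli spaces are classical varieties. As far as we know, no non-empty moduli space has been determined completely for $n\geq5$.

\subsection*{Main results}

Put $\omega=e^{2\pi i/3}$ and $\vartheta=1-\omega^{-1}=\sqrt3\,e^{\pi i/6}$. The Gepner central charge has a natural normalization $z$ with values in the hexagonal lattice $\Z[\omega]$. The \textbf{mass} of a semistable object $E$ is $|z(E)|$. For a linear subspace $\Pi\subset Y$, let $K_\Pi\in\Ku(Y)$ be the projection of $\OO_\Pi(1)$. Let $\M_c(Y)$ be the moduli space of semistable objects with $z=\vartheta^c$ and phase $c/6$. These conventions are made precise in Sections~\ref{sec:mf} and~\ref{sec:fano}.

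\paragraph{Linear subspaces.} Our first result holds in all dimensions. Write $\cF_k(Y)$ for the Fano scheme of $k$-planes in $Y$.

\begin{theorem}\label{thm:A}
Let $Y$ be a smooth cubic $n$-fold, $n\geq3$.
\begin{enumerate}
\item Every non-zero semistable object $E$ satisfies $|z(E)|^2\geq 3^{\lceil n/2\rceil+1}$.
\item For every $k$-plane $\Pi\subset Y$, the object $K_\Pi$ is stable and $z(K_\Pi)=\vartheta^{\,n+1-k}$.
\item If $k\geq n/2-1$, then $\Pi\mapsto K_\Pi$ is an isomorphism of $\cF_k(Y)$ onto a union of connected components of $\M_{n+1-k}(Y)$.
\end{enumerate}
\end{theorem}

\paragraph{Objects of small mass.} We call the bound in (1) the \textbf{minimal mass}. It is the mass of $K_\Pi$ when $\dim\Pi=\lfloor n/2\rfloor$. The main result is a converse to (2).

\begin{theorem}\label{thm:B}
Let $Y$ be a smooth cubic $n$-fold, $n\geq5$. Up to shifts and the rotation functor, the non-zero semistable objects with $|z|^2\leq3^5$ are exactly the following, and all of them are stable:
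\begin{enumerate}
\item the objects $K_\Pi$, where $\Pi\subset Y$ has codimension $4$ or $5$ in $\PP^{n+1}$;
\item the cokernels of $3\times3$ matrices $A$ of linear forms on a linear subspace $\Lambda\subset\PP^{n+1}$ of codimension $2$, such that $\det A$ is the equation of $Y\cap\Lambda$.
\end{enumerate}
Objects of the second kind can occur only for $n\leq6$.
\end{theorem}

\begin{theorem}\label{thm:C}
For every smooth cubic $n$-fold $Y$ with $5\leq n\leq8$, there is an isomorphism of schemes
\[
\cF_{\lfloor n/2\rfloor}(Y)\;\cong\;\M_{\lceil n/2\rceil+1}(Y).
\]
\end{theorem}

For a general cubic fivefold, Liu \cite[\S6.2]{Liu} showed that $\cF_2(Y)$ is a connected component of this moduli space and conjectured that there is no other. Theorem~\ref{thm:C} proves the conjecture without any genericity assumption. In contrast, the next moduli space on a fivefold has expected dimension $4$ and always has a component of dimension $6$ (Corollary~\ref{cor:five}). For $n=7$ the category $\Ku(Y)$ is Calabi--Yau of dimension $3$, and we obtain its minimal Donaldson--Thomas invariant (Corollary~\ref{cor:seven}).

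The classification arguments for $n=3,4$ depend on the global dimension being at most $2$, which fails for $n\geq5$. We work with matrix factorizations instead. Restriction to a hyperplane moves phases by at most $1/6$. For an object of small mass, the hexagonal lattice leaves room for only one destabilizing filtration, and that filtration forces the equation of the hyperplane to act as zero on the object. Hence \emph{every} such object stays stable on a very general cubic fourfold section. There it has a linear free resolution, which lifts back to $Y$.

We have not determined whether Theorem~\ref{thm:C} holds for $n\geq9$. In that range a minimal class restricts to a non-primitive class on the fourfold, and our argument stops.

\paragraph{Quadric fibrations.} Projection from a $k$-plane $\Pi_0\subset Y$ gives a fibration $\mathrm{Bl}_{\Pi_0}Y\to\PP^{n-k}$ in quadrics. It is a quadric fibration in the sense of \cite{KuzQ}, that is, flat, when $\Pi_0$ lies in no $(k+1)$-plane of $Y$. Let $\cC_j$ be its Clifford sheaves. The following was conjectured in \cite[\S2.2]{Liu}.

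\begin{theorem}\label{thm:D}
For every such flat quadric fibration there is a semi-orthogonal decomposition
\[
\Db(\PP^{n-k},\cC_0)=\langle \mathcal K,\ \cC_1,\dots,\cC_{2n-3k-2}\rangle,\qquad \mathcal K\simeq\Ku(Y).
\]
\end{theorem}

\subsection*{Background and related work}

\paragraph{Moduli spaces.} The Fano surface of lines of a cubic threefold was realized as a Bridgeland moduli space in \cite{BMMS,PY}. For cubic fourfolds, Li--Pertusi--Zhao \cite{LPZ} did the same for the variety of lines and the eightfold of \cite{LLSvS}. Their theorem is an essential input here. Hyperplane sections were used to compare moduli spaces in \cite{LLPZ,Liu}, and our use of empty lattice triangles is inspired by \cite{LLPZ}. The restriction theorem of \cite{Liu} applies to general points of certain components, so it cannot exclude further components.

\paragraph{Gepner stability.} Gepner stability conditions were proposed by Toda \cite{Toda}. Their transfer to hyperplane sections (Proposition~\ref{prop:induce}) is a step in \cite{ALT,Wu} and rests on Polishchuk's method \cite{Pol}. These stability conditions are shown to be geometric in \cite{ALT}, so we claim no novelty for $k=0$ in Theorem~\ref{thm:A}(2).

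\paragraph{Clifford categories.} Theorem~\ref{thm:D} was known for $(n,k)=(3,1)$, $(4,1)$, $(4,2)$, $(5,2)$ and $(7,3)$, by separate sequences of mutations \cite{BMMS,BLMS,Kuz4,Liu,Liu7}. We deduce the general case from the wall-crossing theorem of Ballard--Favero--Katzarkov \cite{BFK}, in the way Favero--Kelly \cite{FK} treat singular cubics.

\subsection*{Plan of the paper}

Section~\ref{sec:mf} sets up matrix factorizations and proves two divisibility properties of $z$. Section~\ref{sec:hyp} studies hyperplane sections. Theorem~\ref{thm:A} is proved in Section~\ref{sec:fano}, and Theorems~\ref{thm:B} and~\ref{thm:C} in Section~\ref{sec:class}. Section~\ref{sec:quad} proves Theorem~\ref{thm:D} and does not use stability.

\subsection*{Notations and conventions}

We work over $\C$. For a graded module, $M(a)_j=M_{a+j}$. For a slicing $\cP$, we write $\phi^\pm(E)$ for the extreme phases of the Harder--Narasimhan (HN) factors of $E$, and $\cP[a,b]$ for the objects whose factors have phases in $[a,b]$. The first HN factor is the one of largest phase.

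\section{Matrix factorizations of cubic forms}\label{sec:mf}

\subsection{Orlov's equivalence}

\begin{setting}
Let $S=\C[x_1,\dots,x_N]$ with $N\geq1$, let $W\in S$ be a cubic form with an isolated critical point, and put $R=S/(W)$. The hypersurface $Y=\{W=0\}$ has dimension $n=N-2$. Let $\cT$ be the homotopy category of graded matrix factorizations $F_1\to F_0\to F_1(3)$ of $W$. Taking the cokernel of the first map identifies $\cT$ with the graded singularity category of $R$, so every finitely generated graded $R$-module is an object of $\cT$.
\end{setting}

We use the following standard facts \cite{Eis,Orlov,Dyc}. The category $\cT$ is smooth, proper and Krull--Schmidt. It is split-generated by the twists of the residue field $\kk$. The functor $\tau=(1)$ satisfies $\tau^3=[2]$, and we call the functors $\tau^a[b]$ \textbf{rotations}. Every object is represented by a \textbf{minimal} factorization, one with no non-zero constant entries, and this is unique up to isomorphism.

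For $n\geq3$ we define the projection to $\Ku(Y)$ by the decomposition
\[
\Db(Y)=\langle\OO_Y(3-n),\dots,\OO_Y(-1),\ \Ku(Y),\ \OO_Y,\OO_Y(1)\rangle .
\]
By Orlov's theorem \cite{Orlov}, the functor
\[
\Psi\colon\Db(Y)\to\cT,\qquad \Psi(F)=\bigoplus_{m\geq0}\mathsf R\Gamma(Y,F(m-1)),
\]
vanishes on these line bundles and restricts to an equivalence $\Ku(Y)\simeq\cT$. For $F\in\Ku(Y)$ we have $\mathsf R\Gamma(F(-1))=0$, hence $\Psi(F(1))=\tau\Psi(F)$. So $\tau$ corresponds to the rotation functor $\mathbf L_{\OO_Y}(-\otimes\OO_Y(1))$. From now on we identify $\Ku(Y)$ with $\cT$.

The factorization of a graded $R$-module $G$ is obtained as follows \cite[\S7]{Eis}. A graded free $S$-resolution $(G_\bullet,Q_0)$ of $G$ carries maps $Q_i\colon G_j\to G_{j+2i-1}(3i)$, $i\geq1$, with
\begin{equation}\label{eq:homotopies}
(Q_0+Q_1+Q_2+\cdots)^2=W.
\end{equation}
For any such maps, $\bigoplus_jG_j(3\lfloor j/2\rfloor)$ with differential $\sum Q_i$ is a factorization representing $G$.

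\subsection{The central charge}

For a graded $R$-module $M$ with Hilbert series $H_M$, put
\[
P_M(t)=(1-t)^NH_M(t),\qquad z(M)=P_M(\omega^{-1}).
\]
Since $P_R=1-t^3$, this defines $z\colon K_0(\cT)\to\Z[\omega]$. We have $z(\tau E)=\omega z(E)$ and $z(\kk)=\vartheta^N$. For a factorization, $z$ depends only on the degrees of the generators of $F_0$ and $F_1$. It is a linear combination of the functions $\chi(-,\kk(j))$, so it is numerical.

\begin{definition}
A \textbf{Gepner stability condition} on $\cT$ is a slicing $\cP$ with central charge $z$ such that $\tau\cP(\phi)=\cP(\phi+2/3)$.
\end{definition}

As $z$ is discrete, each $\cP(\phi)$ has finite length. Prescribing the central charge is only a normalization. Indeed, for a minimal factorization $E$, tensoring with the Koszul complex gives
\begin{equation}\label{eq:fibre}
E\otimes\Kos(x_1,\dots,x_N)\cong (F_0\otimes\kk)\oplus (F_1\otimes\kk)[1].
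\end{equation}
So any $Z$ with $Z\circ\tau=\omega Z$ satisfies $\vartheta^NZ(E)=z(E)Z(\kk)$. In particular the stability conditions of \cite{ALT,Wu}, and the condition $\sigma_Y$ of \cite{Liu}, are Gepner in our sense after rescaling.

By \cite{ALT}, a Gepner stability condition exists, satisfies the support property on the full numerical lattice, and has proper good moduli spaces of semistable objects. All our statements about objects hold for any Gepner stability condition.

\begin{lemma}\label{lem:gap}
If $n\geq3$, then $z(K_0(\cT))\subset\vartheta^{\lceil n/2\rceil+1}\Z[\omega]$.
\end{lemma}

\begin{proof}
Put $e=\lceil n/2\rceil$ and $t=[\OO(-1)]$, and let $h$ be the hyperplane class. Let $u$ be the class of the sheaf on $Y$ associated with a module $M$. Its push-forward to $K_0(\PP^{N-1})=\Z[t]/(1-t)^N$ is $P_M(t)$.

The cohomology of $Y$ is torsion-free, so the first non-zero component of the Chern character of any $K$-class is integral \cite{AH}. Moreover $H^{2j}(Y,\Z)=\Z h^j$ for $j<e$. Inductively we find integers $m_j$ such that $u'=u-\sum_{j<e}m_j(1-t)^j$ has $\ch_j(u')=0$ in cohomology for $j<e$. The Chern character of the push-forward of $u'$ vanishes in degrees $\leq e$, so this push-forward is divisible by $(1-t)^{e+1}$. The push-forward of $(1-t)^j$ is $(1-t)^j(1-t^3)$. Thus $P_M\in(1-t^3,(1-t)^{e+1})$, and we evaluate at $\omega^{-1}$.
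\end{proof}

This proves Theorem~\ref{thm:A}(1).

\subsection{Koszul objects and annihilators}

Suppose that $W=\sum_{i=1}^c\ell_iq_i$ with independent linear forms $\ell_i$, and let $\Pi$ be the linear subspace they define. Put
\[
K_\Pi=S/(\ell_1,\dots,\ell_c),\qquad\text{so that}\qquad z(K_\Pi)=\vartheta^c .
\]
We allow $c=N$, which gives $\kk$. For $n\geq 3$ and $c<N$ we have $K_\Pi=\Psi(\OO_\Pi(1))$. This object is represented by the Koszul factorization on $\bigwedge^\bullet\C^c\otimes S$, whose differential $Q(\ell,q)$ is the sum of contraction with $\ell$ and exterior product with $q$. Let $B=S/(\ell)$, and let $V_\Pi$ be the kernel of $q\colon\C^c\to B_2$.

\begin{lemma}\label{lem:ext}
We have $\Hom(K_\Pi,K_\Pi)=\C$ and
\[
\Ext^1(K_\Pi,K_\Pi)=\ker\bigl(q\colon \C^c\otimes B_1\to B_3\bigr)\ \oplus\ {\textstyle\bigwedge^3}V_\Pi .
\]
Moreover $\dim V_\Pi\leq 2c-N$.
\end{lemma}

\begin{proof}
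Map the Koszul factorization to the module $B$. The resulting complex has the term
\[
\bigoplus_{j+2p=3i}{\textstyle\bigwedge^j}\C^c\otimes B_p
\]
in degree $i$, and its differential is contraction with $q$. Degree $0$ consists of $(j,p)=(0,0)$, on which the differential vanishes. Degree $1$ consists of $(1,1)$ and $(3,0)$. This gives the two formulas.

Along $\Pi$ we have $dW=\sum q_i\,d\ell_i$. So the quadrics $q_i\in B$ have no common zero except the origin, and they span a space of dimension at least $N-c$.
\end{proof}

For $c<N$, the first summand is the tangent space to the Fano scheme at $\Pi$.

Multiplication by a linear form $x$ is a natural transformation $\mathrm{id}\to\tau$. We say that $x$ \textbf{kills} $E$ if $x\colon E\to E(1)$ is zero in $\cT$. The forms killing $E$ make up a vector space. A form which is null-homotopic on a factorization lies in the ideal generated by its entries. Hence the linear forms killing $K_\Pi$ are exactly those vanishing on $\Pi$.

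\begin{lemma}\label{lem:kill}
If all linear forms kill $E$, then $E$ is a direct sum of rotations of $\kk$. If $c$ independent linear forms kill $E$, then $z(E)\in\vartheta^c\Z[\omega]$.
\end{lemma}

\begin{proof}
If $x$ kills $E$, then $E\otimes\Kos(x)\cong E\oplus E(-1)[1]$. In the first case, iterating shows that $E$ is a summand of \eqref{eq:fibre}. As $\kk$ is indecomposable by Lemma~\ref{lem:ext}, the claim follows from the Krull--Schmidt property.

In the second case, restrict the factorization to a general $c$-dimensional subspace of $\C^N$. This does not change $z$, the restricted cubic has an isolated critical point, and the given forms become coordinates. Now apply the first case.
\end{proof}

\begin{lemma}\label{lem:inherit}
Fix a Gepner stability condition. Let $F\to E\to G$ be a distinguished triangle with $G=0$ or $\phi^-(F)\geq\phi^+(G)$. Then every linear form that kills $E$ also kills $F$.
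\end{lemma}

\begin{proof}
The functor $\tau[-1]$ lowers phases by $1/3$, so $\Hom(F,G(1)[-1])=0$. Hence the map $\Hom(F,F(1))\to\Hom(F,E(1))$ is injective. By naturality it sends $x$ to the composite $F\to E\xrightarrow{x}E(1)$, which is zero.
\end{proof}

\section{Hyperplane sections}\label{sec:hyp}

Let $N\geq2$, and let $x$ be a non-zero linear form such that $W$ has an isolated critical point on $\{x=0\}$. Denote by $\cT'$ the category of the restricted cubic. Restriction $i^*\colon\cT\to\cT'$ has a right adjoint $i_*$, given by restriction of scalars, and $x$ kills every object $i_*F$. There is a distinguished triangle
\begin{equation}\label{eq:triangle}
E(-1)\xrightarrow{\ x\ }E\longrightarrow i_*i^*E,
\end{equation}
and we have $z(i^*E)=z(E)$ and $z(i_*F)=\vartheta z(F)$. Fix a Gepner stability condition $\cP$ on $\cT$.

\subsection{The induced stability condition}

We include the proof of the following known step \cite{ALT,Wu}, because we need it for an arbitrary flag of sections.

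\begin{proposition}\label{prop:induce}
The subcategories $\cP'(\phi)=\{F\mid i_*F\in\cP(\phi+1/6)\}$ form a Gepner stability condition on $\cT'$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:kill}, $i^*\kk$ is a non-zero sum of rotations of the residue field. So the image of $i^*$ split-generates $\cT'$, and the continuous extension $i_*\colon\Ind\cT'\to\Ind\cT$ is conservative. If $F\in\Ind\cT'$ and $i_*F\in\cT$, then $\Hom^\bullet(i^*E,F)$ is finite-dimensional for all $E\in\cT$. As $\cT'$ is smooth and proper, this implies $F\in\cT'$ \cite[Lemma 2.8]{TV}.

For $\phi\in\R$, consider the t-structures on $\Ind\cT$ and $\Ind\cT'$ whose aisles are generated by $\cP(>\phi)$ and $i^*\cP(>\phi)$. The first extends the given t-structure on $\cT$. The functor $i_*$ preserves the right orthogonals of the aisles by adjunction. It also preserves the aisles, by \eqref{eq:triangle}, since $\tau^{-1}[1]$ raises phases by $1/3$. So $i_*$ is t-exact.

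By the first paragraph, these t-structures restrict to $\cT'$, and membership in either half can be tested after applying $i_*$. This gives the Hom-vanishing for $\cP'$. Truncating $F$ at the finitely many phases of $i_*F$ gives its HN filtration. Finally, $i_*$ commutes with $\tau$, and $\arg\vartheta=\pi/6$.
\end{proof}

All linear sections below carry the induced stability conditions.

\subsection{Phases under restriction}

\begin{lemma}\label{lem:window}
\begin{enumerate}
\item If $E\in\cP(\phi)$, then $i^*E\in\cP'[\phi-\frac16,\phi+\frac16]$.
\item If $i^*E\in\cP'(\phi)$, then $E\in\cP[\phi-\frac16,\phi+\frac16]$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the triangle \eqref{eq:triangle} gives $i_*i^*E\in\cP[\phi,\phi+\frac13]$. In (2), the object $i_*i^*E$ lies in $\cP(\phi+\frac16)$. The same triangle gives
\[
\phi^+(E)\leq\max\{\phi^+(E)-\tfrac23,\ \phi+\tfrac16\},\qquad
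\phi^-(E)-\tfrac23\geq\min\{\phi-\tfrac56,\ \phi^-(E)\},
\]
and the claim follows.
\end{proof}

\begin{lemma}\label{lem:lattice}
Suppose that $z(K_0(\cT))\subset\vartheta^c\Z[\omega]$. Let $E\in\cP[\phi-\frac16,\phi+\frac16]$ satisfy $z(E)\in\R_{>0}e^{i\pi\phi}$ and $|z(E)/\vartheta^c|^2\in\{3,9\}$. If $E$ is not semistable, then its first and last HN factors have phases $\phi+\frac16$ and $\phi-\frac16$, and both have mass $|z(E)|/\sqrt3$.
\end{lemma}

\begin{proof}
Put $u=z(E)/\vartheta^c$ and $w=z(F)/\vartheta^c$, where $F$ is the first or the last factor. Both $w$ and $u-w$ make an angle of at most $\pi/6$ with $u$, and $w\notin\R u$. So $w$ lies in an isosceles triangle with base $[0,u]$ and base angles $\pi/6$, but not on its base. The height of this triangle is $|u|/(2\sqrt3)$.

Let $u_0$ be the primitive lattice vector in the direction of $u$. A lattice point outside $\R u$ has distance at least $\sqrt3/(2|u_0|)$ from that line. In both cases $|u|\,|u_0|=3$, so this distance equals the height. Hence $w$ is the apex.
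\end{proof}

\begin{proposition}\label{prop:restrict}
Let $n\geq5$, and let $E\in\cT$ satisfy $|z(E)|^2\in\{3^4,3^5\}$.
\begin{enumerate}
\item If $E$ is semistable, then it is stable, and $i^*E$ is semistable for a general hyperplane.
\item If $i^*E$ is stable for one hyperplane, then $E$ is stable.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:gap}, $z$ takes values in $\vartheta^4\Z[\omega]$ on $\cT$ and in $\vartheta^3\Z[\omega]$ on $\cT'$. The vector $z(E)$ is primitive in the first lattice. So $E$ is stable as soon as it is semistable.

(1) Let $E$ have phase $\phi$. Since $N\geq7$, Lemma~\ref{lem:kill} shows that a general linear form $x$ does not kill $E$. Suppose that $i^*E$ is not semistable. By Lemma~\ref{lem:window}(1) and Lemma~\ref{lem:lattice}, applied to $\cT'$ with $c=3$, its last HN factor $G$ has phase $\phi-\frac16$. By adjunction there is a non-zero map $E\to i_*G$ in $\cP(\phi)$. It is injective because $E$ is stable. Since $x$ kills $i_*G$, it kills $E$ by Lemma~\ref{lem:inherit}. This is a contradiction.

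(2) Let $i^*E$ have phase $\phi$, so that $E\in\cP[\phi-\frac16,\phi+\frac16]$. Each HN factor of $E$ contributes at least $9\sqrt3/2$ to $|z(E)|=\operatorname{Re}(e^{-i\pi\phi}z(E))$. If $|z(E)|=9$, there is only one factor.

Suppose then that $|z(E)|^2=3^5$ and that $E$ is not semistable. By Lemma~\ref{lem:lattice}, its first factor $F$ has phase $\phi+\frac16$ and mass $|z(E)|/\sqrt3$. Since $\Hom(F,E(-1))=0$, the composite $F\to E\to i_*i^*E$ is non-zero. So there is a non-zero map $i^*F\to i^*E$, where $i^*F\in\cP'[\phi,\phi+\frac13]$. The last factor $F'$ of $i^*F$ must therefore have phase $\phi$ and surject onto the stable object $i^*E$. We obtain
\[
|z(E)|\leq|z(F')|\leq\operatorname{Re}\bigl(e^{-i\pi\phi}z(F)\bigr)<|z(E)|,
\]
which is absurd.
\end{proof}

\section{The moduli of linear subspaces}\label{sec:fano}

\subsection{Stability of Koszul objects}

\begin{proposition}\label{prop:koszul}
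Every Koszul object $K_\Pi$ is stable. If it is defined by $c$ linear forms, then its phase is $\phi(\kk)-(N-c)/6$.
\end{proposition}

\begin{proof}
For $N=1$, every indecomposable object is a rotation of $\kk$. A summand of a semistable object is semistable, so $\kk$ is semistable. Since $i_*\kk=\kk$, Proposition~\ref{prop:induce} applied along a general flag shows that $\kk$ is semistable for every $N$. Its phase drops by $1/6$ on passing to a hyperplane.

Put $\phi=\phi(\kk)-(N-c)/6$ and argue by induction on $N-c$. We first claim that
\[
K_\Pi\in\cP[\phi-\tfrac16,\phi+\tfrac16].
\]
For $c=N$ this has just been shown. For $c<N$ and a general hyperplane $H$, the object $i^*K_\Pi=K_{\Pi\cap H}$ is stable of phase $\phi$ by induction, and Lemma~\ref{lem:window}(2) applies.

Suppose that $K_\Pi$ is not stable. Its HN or Jordan--H\"older filtration gives a triangle $F\to K_\Pi\to G$ with non-zero $F,G\in\cP[\phi-\frac16,\phi+\frac16]$ and $\phi^-(F)\geq\phi^+(G)$. By Lemma~\ref{lem:inherit}, the forms $\ell_1,\dots,\ell_c$ kill $F$. By Lemma~\ref{lem:kill}, $z(F)$ and hence also $z(G)$ lie in $\vartheta^c\Z[\omega]$. Both are non-zero, and both make an angle of at most $\pi/6$ with their sum $\vartheta^c$. This gives $|\vartheta^c|\geq\sqrt3\,|\vartheta^c|$, a contradiction.
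\end{proof}

This proves Theorem~\ref{thm:A}(2). After an even shift of the slicing we may assume that $\phi(\kk)=N/6$, so that $K_\Pi$ has phase $c/6$. We define $\M_c(Y)$ as the disjoint union of the moduli spaces of semistable objects of phase $c/6$, over all numerical classes with $z=\vartheta^c$. By the support property only finitely many of them are non-empty. For odd $n$ the numerical lattice has rank $2$ and $z$ is injective, so there is at most one such class.

\subsection{Deformations of Koszul objects}

Let $c=n+1-k$. Projecting the universal $k$-plane to the Kuznetsov component gives a morphism
\[
\rho\colon\cF_k(Y)\to\M_c(Y),\qquad \Pi\mapsto K_\Pi.
\]
It is injective on points, since $\Pi$ is recovered from the linear forms that kill $K_\Pi$.

\begin{lemma}\label{lem:etale}
If $\dim V_\Pi\leq2$, then $\rho$ is \'etale at $\Pi$.
\end{lemma}

\begin{proof}
The object $K_\Pi$ is stable, so the completed local ring of $\M_c(Y)$ at $K_\Pi$ pro-represents its deformation functor. By Lemma~\ref{lem:ext}, $\rho$ is an isomorphism on tangent spaces. Explicitly, every class in $\Ext^1(K_\Pi,K_\Pi)$ is represented by some $Q(\dot\ell,\dot q)$ with $\sum(\dot\ell_iq_i+\ell_i\dot q_i)=0$.

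It remains to prove formal smoothness. Let $A'\to A$ be a small extension of local Artinian $\C$-algebras with kernel $\C\epsilon$. An $A$-point of $\cF_k(Y)$ over $\Pi$ is given by forms $\ell_A,q_A$ over $A$ with $\sum\ell_{A,i}q_{A,i}=W$. A lift of its image to $A'$ is a factorization of $W$ over $A'\otimes S$. After removing contractible summands and changing bases, we may assume that its differential $Q'$ reduces to $Q(\ell_A,q_A)$.

Choose lifts $\ell',q'$ to $A'$, and write
\[
\textstyle\sum\ell'_iq'_i=W+\epsilon g,\qquad Q'=Q(\ell',q')+\epsilon D .
\]
The equation $Q'^2=W$ says that $g+Q(\ell,q)D+DQ(\ell,q)=0$. So the cubic $g$ lies in the ideal $(\ell,q)$, and we can change the lifts so that $g=0$. Then $D$ is a cocycle, hence cohomologous to some $Q(\dot\ell,\dot q)$. It follows that $Q'\cong Q(\ell'+\epsilon\dot\ell,\,q'+\epsilon\dot q)$. This factorization comes from an $A'$-point of $\cF_k(Y)$ lifting the given one.
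\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(3)]
By Lemma~\ref{lem:ext}, $\dim V_\Pi\leq 2c-N=n-2k\leq2$ for every $\Pi$. So $\rho$ is \'etale and injective, hence an open immersion. Its image is closed, because $\cF_k(Y)$ is proper and $\M_c(Y)$ is separated.
\end{proof}

\section{Stable objects of small mass}\label{sec:class}

\begin{definition}
Let $\Lambda\subset\PP^{n+1}$ be a linear subspace of codimension $2$, with coordinate ring $S_\Lambda$. Let $A$ be a $3\times3$ matrix of linear forms on $\Lambda$ with $\det A=W|_\Lambda$. The \textbf{determinantal object} of $A$ is
\[
D_A=\coker\bigl(A\colon S_\Lambda(-1)^{\oplus3}\to S_\Lambda^{\oplus3}\bigr).
\]
It satisfies $z(D_A)=3\vartheta^3$, so $|z(D_A)|^2=3^5$.
\end{definition}

\subsection{Very general cubic fourfolds}

Call a cubic fourfold $X$ \textbf{non-special} if its integral Hodge classes of degree $4$ are the multiples of $h^2$. Such an $X$ contains no plane, so every section $X\cap\PP^3$ is an integral cubic surface. We use three known results about it.
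\begin{enumerate}
\item[(a)] The numerical lattice of $\Ku(X)$, with the form $v^2=-\chi(v,v)$, is the root lattice $A_2$ \cite{AT}.
\item[(b)] All stability conditions on $\Ku(X)$ with respect to this lattice lie in the $\widetilde{\mathrm{GL}}{}_2^+(\R)$-orbit of those of \cite{BLMS}; see \cite[Corollary 3.9]{FP}.
\item[(c)] Up to shift, the stable objects of one class of square $2$ are exactly the projections of the sheaves $\OO_L$, for lines $L\subset X$. Those of one class of square $6$ are exactly the projections of the sheaves $\cI_{C/\Sigma}(2)$, where $C\subset X$ is a generalized twisted cubic and $\Sigma$ is the cubic surface cut out by its span \cite[Theorems 1.1 and 1.2]{LPZ}.
\end{enumerate}

\begin{proposition}\label{prop:fourfold}
Let $X$ be non-special, with any Gepner stability condition. Up to rotation, a semistable object with $|z|^2=3^4$ is $K_L$ for a line $L$, and one with $|z|^2=3^5$ is either $K_p$ for a point $p$ or a determinantal object. Every determinantal object on $X$ is stable.
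\end{proposition}

\begin{proof}
We have $\Psi(\OO_L)=K_L(-1)$, so the class of $K_L$ is a root of $A_2$ with $z=\vartheta^4$. Since $z\circ\tau=\omega z$, the isometry $\tau$ has order $3$, and $z$ identifies $A_2$ with $\vartheta^4\Z[\omega]$ in such a way that $v^2=2|z(v)|^2/3^4$. In particular the support property holds and (b) applies. The classes in question have square $2$ or $6$. They are primitive, and rotations act transitively on the classes of each square. So (c) lists all the objects, and it remains to compute $\Psi(\cI_{C/\Sigma}(2))$. There are two types of generalized twisted cubics \cite{LLSvS}.

If $C$ is arithmetically Cohen--Macaulay, its ideal in $\PP^3$ is generated by the minors of a $3\times2$ linear matrix. Expressing the equation of $\Sigma$ in terms of these minors adds a third column. The resulting matrix $A$ has determinant $W|_{\PP^3}$ and presents $\cI_{C/\Sigma}(2)$. Hence $\Psi(\cI_{C/\Sigma}(2))=D_A(-1)$.

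Otherwise $C$ is a plane section of $\Sigma$ with an embedded point $p$, and there is an exact sequence
\[
0\to\cI_{C/\Sigma}(2)\to\OO_\Sigma(1)\to\OO_p\to0 .
\]
The sheaf $\OO_\Sigma(1)$ is resolved by sums of $\OO_X(-1)$, $\OO_X$ and $\OO_X(1)$, so $\Psi$ vanishes on it. Hence $\Psi(\cI_{C/\Sigma}(2))=K_p[-1]$.

Conversely, let $D_A$ be determinantal. As $\det A$ is irreducible, the minors of the first two columns of $A$ have no common factor. They define an arithmetically Cohen--Macaulay generalized twisted cubic, which gives back $A$ as above. So $D_A$ is stable by (c).
\end{proof}

\subsection{Lifting linear resolutions}

A graded $S$-module is \textbf{linear} if it has a free resolution with terms $S(-j)^{\oplus b_j}$ in homological degree $j$. The modules $K_\Pi$ and $D_A$ are linear. Let $\bar S=S/(y_1,\dots,y_r)$ be the coordinate ring of a linear subspace which cuts out a non-special cubic fourfold $X\subset Y$.

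\begin{lemma}\label{lem:lift}
Let $E\in\cT$, and suppose that $E\otimes\bar S$ is isomorphic in $\Ku(X)$ to a linear $\bar S$-module $\bar G$ annihilated by $W$. Then $E$ is isomorphic to a linear $S$-module $G$ annihilated by $W$, such that $y$ is a regular sequence on $G$ and $G/yG\cong\bar G$. If $\bar G$ is Koszul or determinantal, then so is $G$.
\end{lemma}

\begin{proof}
Apply the construction \eqref{eq:homotopies} to the linear resolution $\bar G_\bullet$. The entries of $\bar Q_i$ have degree $i+1$, so the resulting factorization is minimal. Represent $E$ by a minimal factorization. Its restriction is also minimal, hence isomorphic to this one.

We may therefore write the underlying module of $E$ as $\bigoplus_jG_j(3\lfloor j/2\rfloor)$ with $G_j=S(-j)^{\oplus b_j}$, in such a way that its differential $Q$ reduces to $\sum\bar Q_i$. Decompose $Q=\sum_{i\in\Z}Q_i$, where $Q_i$ maps $G_j$ to $G_{j+2i-1}$. The entries of $Q_i$ again have degree $i+1$. Thus $Q_i=0$ for $i<-1$ for degree reasons, and $Q_{-1}=0$ by minimality.

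The lowest component of $Q^2=W$ now reads $Q_0^2=0$. The complex $(G_\bullet,Q_0)$ reduces to a resolution of $\bar G$. By the graded Nakayama lemma, it resolves a module $G$ on which $y$ is regular, and $G/yG=\bar G$. The next component, $Q_0Q_1+Q_1Q_0=W$, shows that $W$ annihilates $G$. Since the $Q_i$ satisfy \eqref{eq:homotopies}, we have $E\cong G$.

If $\bar G$ is Koszul, then $G$ is a cyclic module with linear relations, so it is Koszul.

Suppose that $\bar G=D_{\bar A}$. It is a torsion-free module of rank one on the cone over an integral surface, so its endomorphisms of degree $0$ are scalars. The same holds for each intermediate quotient $G'=G/(y_1,\dots,y_{s-1})G$, because such an endomorphism is determined by its action in degree $0$. If a linear form $\ell$ annihilates $G'/y_sG'$, then $\ell G'\subset y_sG'$. Thus $\ell/y_s$ is an endomorphism of $G'$ of degree $0$, say $\lambda\in\C$, and $\ell-\lambda y_s$ annihilates $G'$.

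Lifting one variable at a time, we find that $G$ is a module over $S_\Lambda$, for a subspace $\Lambda$ of codimension $2$ which extends the given $\PP^3$. The sequence $y$ is regular on both $S_\Lambda$ and $G$. So the minimal resolution of $G$ over $S_\Lambda$ is a $3\times3$ linear matrix $A$ lifting $\bar A$. The cubic $\det A$ is irreducible, since $\det\bar A$ is. The form $W|_\Lambda$ vanishes on the support of $G$, so it is a multiple of $\det A$. Both reduce to $\det\bar A$, hence $W|_\Lambda=\det A$.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $E\neq0$ be semistable with $|z(E)|^2\leq3^5$. By Lemma~\ref{lem:gap}, and because $2$ is not a norm from $\Z[\omega]$, we have $|z(E)|^2\in\{3^4,3^5\}$.

Apply Proposition~\ref{prop:restrict}(1) repeatedly, down to a cubic fourfold $X$. By the Noether--Lefschetz theorem, a very general hyperplane section of any smooth cubic fivefold is non-special. So we may assume that $X$ is non-special and that the restriction of $E$ to $X$ is semistable. By Proposition~\ref{prop:fourfold}, after a rotation this restriction is a Koszul object on $4$ or $5$ forms, or a determinantal object. By Lemma~\ref{lem:lift}, the same is true of $E$.

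Conversely, Koszul objects are stable by Proposition~\ref{prop:koszul}. A determinantal object restricts to a determinantal object on a very general fourfold section. It is stable there by Proposition~\ref{prop:fourfold}, and hence on $Y$ by repeated use of Proposition~\ref{prop:restrict}(2).

Finally, suppose that $W|_\Lambda=\det A$. The section $Y\cap\Lambda$ is singular wherever $A$ has rank at most $1$. This locus has codimension at most $4$ in $\Lambda\cong\PP^{n-1}$, so its dimension is at least $n-5$. On the other hand, all derivatives of $W$ along $\Lambda$ vanish on the singular locus of $Y\cap\Lambda$. The remaining two derivatives have no common zero there, since $Y$ is smooth. So the singular locus has dimension at most $1$, and $n\leq6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Theorem~\ref{thm:A}(3), it suffices to show that $\rho$ is surjective. Put $c=\lceil n/2\rceil+1$. For $n=5,6$ we have $c=4$, and determinantal objects have larger mass. For $n=7,8$ we have $c=5$, and there are no determinantal objects. So by Theorem~\ref{thm:B}, every point of $\M_c(Y)$ is of the form $\tau^aK_\Pi[b]$ with $\dim\Pi=\lfloor n/2\rfloor$. Comparing phases gives $2a+3b=0$, and then $\tau^a[b]$ is the identity.
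\end{proof}

\subsection{Cubic fivefolds and sevenfolds}

For a cubic fivefold, let $\kappa_1,\kappa_2$ be the basis of the numerical lattice used in \cite{Liu}. Both are classes of rotations of $K_\Pi$ for a plane $\Pi$, and their phases differ by $1/3$. Rotations therefore identify the moduli spaces of $\kappa_1$ and $\kappa_1+\kappa_2$ with $\M_4(Y)$ and $\M_5(Y)$. The latter has expected dimension $4$.

\begin{corollary}\label{cor:five}
Let $Y$ be a smooth cubic fivefold.
\begin{enumerate}
\item For every class $v$ with $\chi(v,v)=-1$, the moduli space of class $v$ is isomorphic to $\cF_2(Y)$.
\item The points of $\M_5(Y)$ are the objects $K_L$ of lines and, up to a fixed rotation, the determinantal objects. The former make up a generically reduced irreducible component of dimension $6$. For general $Y$ there is also a component of dimension $4$.
\end{enumerate}
\end{corollary}

\begin{proof}
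The six classes in (1) are rotations of $\kappa_1$, so Theorem~\ref{thm:C} applies. The description of the points in (2) is Theorem~\ref{thm:B}.

The variety $\cF_1(Y)$ is smooth and irreducible of dimension $6$, and its general point is a line of the first type \cite[Chapter 2]{Huy}. For such a line $L$ the $q_i$ span all quadrics on $L$, so $\dim V_L=2$. By Lemma~\ref{lem:etale}, the image of $\cF_1(Y)$ is a generically reduced component. For general $Y$, a point of the moduli space with $\Ext^2(E,E)=0$ is constructed in \cite[\S7.4]{Liu}. The space is smooth of dimension $4$ at that point.
\end{proof}

In particular, the four-dimensional smooth locus found in \cite{Liu} parametrizes determinantal representations of cubic threefold sections of $Y$.

\begin{corollary}\label{cor:seven}
Let $Y$ be a general cubic sevenfold. For each of the six numerical classes of minimal mass, the moduli space consists of $321489$ reduced points. The corresponding objects are spherical, and the Donaldson--Thomas invariant of the class is $321489$.
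\end{corollary}

\begin{proof}
The scheme $\cF_3(Y)$ is reduced of dimension $0$ and degree $321489$ \cite{DM}. Apply Theorem~\ref{thm:C}. A simple object of a $3$-Calabi--Yau category is spherical if it has no negative self-extensions and $\Ext^1=0$. The Behrend function of a reduced point is $1$.
\end{proof}

\section{Derived categories of quadric fibrations}\label{sec:quad}

\begin{setting}
Put $m=n-k$. Choose coordinates $a=(a_0,\dots,a_k)$ and $b=(b_0,\dots,b_m)$ on $\PP^{n+1}$ such that $\Pi_0=\{b=0\}$. Introduce a further variable $t$, and consider the polynomial
\[
f(a,t,b)=t^{-1}W(a,tb)
\]
on $\mathbb A^{n+3}$. Let $\mathbb G_m^2$ act with degrees
\[
\deg a_i=(1,0),\qquad\deg t=(1,-1),\qquad\deg b_j=(0,1),
\]
so that $\deg f=(2,1)$. For an invariant open set $U$, let $\Fact(U)$ be the derived category of equivariant coherent factorizations of $f$ on $U$. Put
\[
U_+=\{b\neq0\},\qquad U_-=\{(a,t)\neq0\},\qquad Z=\{a=t=0\}.
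\]
\end{setting}

The quotient of $U_+$ by the second factor $\mathbb G_m$ is the total space of the bundle $\mathcal V=\OO^{\oplus(k+1)}\oplus\OO(-1)$ on $\PP^m$. The polynomial $f$ is the $\OO(1)$-valued quadratic form on $\mathcal V$ which defines $\mathrm{Bl}_{\Pi_0}Y\subset\PP(\mathcal V)$. Its Clifford sheaves are
\[
\cC_j=\bigoplus_{i\equiv j\ (2)}{\textstyle\bigwedge^i}\mathcal V\otimes\OO\bigl(\tfrac{j-i}2\bigr).
\]
We assume that the fibration is flat. Then the $\cC_j$ are invertible $\cC_0$-bimodules, and $\cC_i\otimes_{\cC_0}\cC_j\cong\cC_{i+j}$ \cite[\S3]{KuzQ}.

\begin{lemma}\label{lem:phases}
\begin{enumerate}
\item $\Fact(U_-)\simeq\Ku(Y)$.
\item There is an equivalence from the idempotent completion of $\Fact(U_+)$ to $\Db(\PP^m,\cC_0)$ which sends $\OO_Z(p,q)$ to a shift of $\cC_{2q-p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Where $t=0$ and $a\neq0$, we have $\partial f/\partial b_j=(\partial W/\partial b_j)(a,0)$. These do not all vanish, since $Y$ is smooth along $\Pi_0$. So the critical locus of $f$ on $U_-$ lies in $\{t\neq0\}$, and restriction to this open set is an equivalence of factorization categories (see \cite{FK}). Setting $t=1$ identifies the category there with $\cT$.

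(2) This is the relative Koszul duality between a quadratic form and its Clifford algebra; see \cite{BDFIK}. We recall the argument in order to identify the objects. The relative Koszul factorization of the zero section shows that the derived sheaf of homomorphisms on $\PP^m$ from $\OO_Z$ to $\OO_Z(p,q)$ is
\[
\bigoplus_{i+p+2r=0}{\textstyle\bigwedge^i}\mathcal V\otimes\OO(q+r)[-i-2r]=\cC_{2q-p}[p],
\]
and that composition is Clifford multiplication. Taking homomorphisms from $\OO_Z$ thus gives a functor to $\cC_0$-modules. It is fully faithful on the objects $\OO_Z(p,q)$, because the $\cC_j$ are invertible.

As $\mathrm{Bl}_{\Pi_0}Y$ is smooth, the singular locus of $\{f=0\}\cap U_+$ lies in $Z$. So the objects $\OO_Z(p,q)$ split-generate $\Fact(U_+)$. Their images split-generate the perfect complexes of $\cC_0$-modules. Finally, $\Db(\PP^m,\cC_0)$ is admissible in $\Db(\mathrm{Bl}_{\Pi_0}Y)$ by \cite[Theorem 4.2]{KuzQ}, so all its objects are perfect.
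\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Consider the one-parameter subgroup $\lambda$ under which the degree $(p,q)$ has weight $2q-p$. The variables $a_i$, $t$, $b_j$ have weights $-1$, $-3$, $2$, and $f$ has weight $0$. The fixed locus of $\lambda$ is the origin, and $U_\pm$ are the complements of its two attracting subspaces. The sum of the weights is
\[
\mu=2(m+1)-(k+1)-3=2n-3k-2\geq0 .
\]

We apply \cite[Theorem 3.5.2]{BFK} to this elementary wall crossing. It gives a semi-orthogonal decomposition of $\Fact(U_+)$ into $\mu$ wall contributions followed by a copy of $\Fact(U_-)$. The wall contributions are the categories of factorizations on the fixed locus, for $\mu$ consecutive $\lambda$-weights, embedded by pulling back to $Z$ and pushing forward.

The characters of a given $\lambda$-weight form a coset of $\Z\cdot(2,1)$, and twisting by $(2,1)$ is the shift $[2]$. So each wall contribution is generated by a single exceptional object $\OO_Z(p,q)$. In particular, by Lemma~\ref{lem:phases}(1), $\Fact(U_+)$ is idempotent complete.

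By Lemma~\ref{lem:phases}, it follows that $\mu$ consecutive sheaves $\cC_j$ form an exceptional collection in some order, and that the quotient of $\Db(\PP^m,\cC_0)$ by them is equivalent to $\Ku(Y)$. After tensoring with a suitable $\cC_i$, these sheaves are $\cC_1,\dots,\cC_\mu$. The order is the increasing one, because $\Hom(\cC_j,\cC_{j+1})=H^0(\PP^m,\cC_1)\neq0$. Their right orthogonal $\mathcal K$ is equivalent to the quotient, and hence to $\Ku(Y)$.
\end{proof}

\end{document}
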